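\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\G}{\Gamma}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\mathrm{reg}}
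\newcommand{\bs}{\backslash}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Equidistribution of holonomy]
{A short proof of the equidistribution of holonomy in a product of hyperbolic planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G\subset\PSL(2,\bbR)^{n+1}$ be an irreducible cocompact lattice. Kelmer counted the closed geodesics on $\G\bs\bbH^{n+1}$ that move in a single factor, and found the limiting distribution of their holonomy. We give a short proof of both results, with the same error terms. It uses a test function that is defined directly from the center and angle of a rotation and vanishes near the identity. No trace formula of nonzero weight is needed, and the limiting measure appears as a Jacobian.
\end{abstract}
\maketitle

\section*{Introduction}
The holonomy of a closed geodesic is a geometric counterpart of the Frobenius class of a prime, and one expects it to obey a Chebotarev law. Such laws, with Haar measure as the limit, were proved by Parry and Pollicott \cite{PP} when the frame flow is mixing, by Sarnak and Wakayama \cite{SW} for lattices in rank one, and by Margulis, Mohammadi and Oh \cite{MMO} for geometrically finite groups. Kelmer \cite{Kelmer} discovered that for a product of hyperbolic planes the limit is a different measure. The purpose of this paper is to give a simpler proof of his theorem.

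Let $n\geq1$, let $G=\PSL(2,\bbR)^{n+1}$ with factors numbered $0,\ldots,n$, and let $\G\subset G$ be an irreducible cocompact lattice, possibly with torsion. Let $\Sigma_0$ be the set of unit vectors on $\calM=\G\bs\bbH^{n+1}$ tangent to the factor $0$. An oriented closed geodesic $C$ in $\Sigma_0$ has a length $l_C$, and transport along it rotates each of the other $n$ factors. The angles form a point $\theta_C\in\bbT^n$, where $\bbT=\bbR/2\pi\bbZ$.

The error terms involve the following spectral data. Let $\Omega_j$ be the Casimir operator of the $j$th factor. For $m\in(\bbZ\setminus\{0\})^n$ let $V_m$ consist of the $\psi\in L^2(\G\bs G)$ that have weight $(0,m_1,\ldots,m_n)$ under $\PSO(2)^{n+1}$ and satisfy
\[\Omega_j\psi+|m_j|(1-|m_j|)\psi=0,\qquad j=1,\ldots,n.\]
Write the eigenvalues of $-\Omega_0$ on $V_m$, with multiplicity, as $\lambda_k^{(m)}=\frac14+r_k(m)^2$, where $r_k(m)\in[0,\infty)\cup i(0,\frac12)$. Put
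\[\alpha_m=\max_k\Im r_k(m),\qquad \alpha_1=\max_{m\in\{\pm1\}^n}\alpha_m,\qquad \alpha=\sup_m\alpha_m.\]
Kelmer and Sarnak \cite{KS} showed that $\alpha<\frac12$. Our proofs do not use this.

\subsection*{Counting closed geodesics}
Let $\pi(x)$ count the closed geodesics in $\Sigma_0$ of length at most $x$, and let $\pi_p(x)$ count the primitive ones.

\begin{thm}[{\cite[Theorem 1]{Kelmer}}]\label{t:count}
As $x\to\infty$, both $\pi_p(x)$ and $\pi(x)$ are equal to
\[2^n\Li(e^x)+O\Big(\frac{e^{3x/4}}{x}\Big)+O\Big(\frac{e^{(\alpha_1+1/2)x}}{x}\Big).\]
\end{thm}

\subsection*{Distribution of holonomy}
The limiting distribution is the probability measure
\[d\mu(\theta)=\prod_{j=1}^n\sin^2(\tfrac{\theta_j}{2})\frac{d\theta_j}{\pi}
=2^{-n}\prod_{j=1}^n|1-e^{i\theta_j}|^2\frac{d\theta_j}{2\pi}.\]

\begin{thm}[{\cite[Theorem 2]{Kelmer}}]\label{t:equi}
If $f\in C^\infty(\bbT^n)$, then as $x\to\infty$
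\[\frac1{\pi_p(x)}\sum_{\substack{l_C\leq x\\ C\ \mathrm{primitive}}}f(\theta_C)
=\mu(f)+O_f(e^{-x/4})+O_f(e^{(\alpha-1/2)x}).\]
\end{thm}

Both theorems follow from Proposition \ref{p:main}, which also makes the dependence on $f$ explicit.

\subsection*{The method and earlier work}
The proof in \cite{Kelmer} rests on Selberg's hybrid trace formula for each space $V_m$. Selberg's kernel for this formula is not integrable when some $|m_j|=1$, and those weights carry the main term. Kelmer therefore starts from the trace formulas of arbitrary weight, with Hejhal's evaluation of their identity and elliptic terms, and takes an alternating sum over $2^n$ neighboring weights. The extensions to noncompact quotients \cite{Gon,Kelmer2} use the same differences. Deitmar's Lefschetz formula \cite{Deitmar}, which is built on Euler--Poincar\'e functions, gives another route to the main term of Theorem \ref{t:count}.

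We do not isolate the spaces $V_m$. Suppose first that $f$ vanishes near the walls $\theta_j=0$. On the last $n$ factors we use the test function
\[\phi_f(\text{rotation about $z$ through the angles $\theta$})=\beta(z)f(\theta),\]
where $\beta$ is a bump function. Its orbital integrals are the values of $f$ by construction, its traces are telescoping sums, and it vanishes at the identity. For general $f$ we cut off a $\delta$-neighborhood of the walls. No holonomy angle lies on a wall, so for small $\delta$ the geodesics being counted are unaffected. The key observation is that the spectral side can be bounded \emph{uniformly in $\delta$}. In each variable the cutoff adds about $1/\delta$ coefficients of size $\delta^2$, while the density of the spectrum of $V_m$ grows at most linearly in $|m_j|$.

The results we quote are the abstract trace formula for a compact quotient, Bargmann's list of representations, and the classical Selberg transform in weight zero. We need no orbital integrals of nonzero weight, no pseudo-coefficients and no Plancherel formula. In exchange, we do not obtain the hybrid trace formula itself, which has further uses in \cite{Kelmer}.

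Several of the devices are borrowed. Test functions supported on the regular elliptic set are familiar from the simple trace formula of Deligne and Kazhdan \cite{DKV}. Lemma \ref{l:test} is the classical computation of characters on the elliptic set through Weyl's integration formula (cf.\ \cite[Chapter VII]{Lang}). Bounding multiplicities by a Hilbert--Schmidt norm is the method of DeGeorge and Wallach \cite{DW} and of Sarnak and Xue \cite{SX}. The smoothing in the length and the partial summation follow \cite{Kelmer,SW}. What appears to be new is the uniform cutoff, which lets these tools replace the hybrid formula with no loss in the error terms.

\subsection*{Outline of paper}
Section \ref{s:background} fixes notation. Section \ref{s:trace} constructs the test function and inserts it in the trace formula. In section \ref{s:estimates} we bound the spectrum, remove the cutoff, and prove the two theorems.

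\section{Background}\label{s:background}
Implied constants may depend on $\G$ and on auxiliary functions that are fixed once and for all.

\subsection{The hyperbolic plane}
Put
\[X_1=\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
X_2=\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
W=\frac12\begin{pmatrix}0&1\\-1&0\end{pmatrix},\]
and let $a_t=\exp(tX_1)$, $k_\theta=\exp(\theta W)$ and $\Omega=X_1^2+X_2^2-W^2$. Let $\frakp$ be the plane with orthonormal basis $X_1,X_2$. Each $g\in\PSL(2,\bbR)$ is uniquely $\exp(X)k_\theta$ with $X\in\frakp$ and $\theta\in\bbT$, and then $d(gi,i)=|X|$. We write $p_z=\exp(X)$ when $z=\exp(X)i$. In the coordinates $g=p_zk_\theta$ we take the Haar measure $dg=dz\,d\theta/2\pi$, where $dz$ is hyperbolic area. The groups $A=\{a_t\}$ and $\PSO(2)$ carry the measures $dt$ and $d\theta/2\pi$. On products we use this notation coordinatewise.

\subsection{Closed geodesics and conjugacy classes}
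Write $G=\PSL(2,\bbR)\times G'$ and $K_0=\PSO(2)^n\subset G'$, and fix a relatively compact fundamental domain $\calF$ for $\G$ in $\bbH^{n+1}$. Irreducibility means that $\G$ projects densely to each proper subproduct of $G$. The kernel of $\gamma\mapsto\gamma_j$ is a discrete subgroup of the product of the other factors with dense normalizer. It is therefore central, and hence trivial. Thus
\begin{equation}\label{e:inj}
\gamma_j\neq1\quad\text{for all $j$ and all }1\neq\gamma\in\G.
\end{equation}
No $\gamma_j$ is parabolic, because cocompactness makes the $G$-conjugacy class of $\gamma$ closed.

The geodesic flow on $\Sigma_0=\G\bs G/K_0$ is right translation by $(a_t,1)$. The orbit of $g$ closes at time $l>0$ with holonomy $\theta$ when $g^{-1}\gamma g=(a_l,k_\theta)$ for some $\gamma\in\G$. Such a $\gamma$ is called \emph{hyperbolic-elliptic}, and we write $l_\gamma=l$ and $\theta_\gamma=\theta$. By \eqref{e:inj}, the angle $\theta_\gamma$ lies in
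\[\bbT^n_\reg=(\bbT\setminus\{0\})^n.\]
The centralizer of $(a_l,k_\theta)$ is then $A\times K_0$, so $\gamma$ determines the orbit. In this way closed geodesics correspond bijectively to hyperbolic-elliptic conjugacy classes of $\G$. By \eqref{e:inj} again, the centralizer $\G_\gamma$ is isomorphic to a discrete subgroup of $A$. So $\gamma$ is a positive power of a generator $\gamma_p$ of $\G_\gamma$. This generator gives the underlying primitive geodesic, and $\vol(\G_\gamma\bs G_\gamma)=l_{\gamma_p}$.

We call $\gamma\neq1$ \emph{elliptic} if all its components are elliptic, and again write $\theta_\gamma\in\bbT^n_\reg$ for its last $n$ angles. The symbols $\sum'$ and $\sum''$ denote sums over the hyperbolic-elliptic and the elliptic classes. There are finitely many elliptic classes, and finitely many classes with $l_\gamma\leq x$, since each has a representative that moves a point of $\calF$ by a bounded distance.

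\subsection{Representations}\label{s:reps}
Let $\tau$ be an irreducible unitary representation of $\PSL(2,\bbR)$ on which $\Omega=-\lambda$. By Bargmann's classification \cite[Chapter VI]{Lang}, it has an orthonormal basis $\{v_q\}$ with $\tau(k_\theta)v_q=e^{iq\theta}v_q$, where the weight $q$ runs over one of the following sets:
\begin{itemize}
\item $\{0\}$, for the trivial representation, where $\lambda=0$;
\item $\bbZ$, for the principal and complementary series, where $\lambda>0$;
\item $\{m,m+\sigma,m+2\sigma,\ldots\}$ with $m\neq0$ and $\sigma=\sgn(m)$, for the discrete series $D_m$, where $\lambda=|m|(1-|m|)$.
\end{itemize}
The definition of $\Omega$ gives $\norm{X_1v_q}^2+\norm{X_2v_q}^2=\lambda+q^2$. Hence
\begin{equation}\label{e:move}
\norm{\tau(\exp X)v_q-v_q}\leq\norm{Xv_q}\leq|X|\sqrt{\lambda+q^2},\qquad X\in\frakp.
\end{equation}

The space $L^2(\G\bs G)$ is a direct sum of irreducible representations $\tau_0\otimes\cdots\otimes\tau_n$. As $\G$ is irreducible, the only summand with a trivial factor is the space of constants. The list above shows that $V_m$ has an orthonormal eigenbasis
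\[\psi_k^{(m)}=v_0\otimes v_{m_1}\otimes\cdots\otimes v_{m_n},\]
with one vector from each summand $\tau_0^{(k)}\otimes D_{m_1}\otimes\cdots\otimes D_{m_n}$ in which $\tau_0^{(k)}$ is principal or complementary.

\section{Trace formula}\label{s:trace}
\subsection{Two classical facts}
The first is the trace formula for a compact quotient \cite[Chapter 9]{DE}. For $\Phi\in C_c^\infty(G)$,
\begin{equation}\label{e:TF}
\sum_{\{\gamma\}}\vol(\G_\gamma\bs G_\gamma)\int_{G_\gamma\bs G}\Phi(g^{-1}\gamma g)\,dg=\sum_\tau\Tr\tau(\Phi),
\end{equation}
where the sum on the right runs over the irreducible summands of $L^2(\G\bs G)$ and converges absolutely.

The second is the Selberg transform in weight zero \cite[\S1.8 and Chapter 10]{Iwaniec}. Let $\hat h\in C_c^\infty(\bbR)$ be even and put $h(r)=\int\hat h(t)e^{irt}dt$. There is a bi-$\PSO(2)$-invariant $\varphi\in C_c^\infty(\PSL(2,\bbR))$ with the following properties. If $\tau$ contains the weight $0$ and $\lambda=\frac14+r^2$, then $\Tr\tau(\varphi)=h(r)$. For all other $\tau$ we have $\tau(\varphi)=0$. The orbital integrals of $\varphi$ at $a_l$, $l>0$, and at an element $\gamma_0$ conjugate to $k_\vartheta\neq1$ are respectively
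\[\frac{\hat h(l)}{2\sinh(l/2)}\qquad\text{and}\qquad
\tilde h(\gamma_0)=\int_0^\infty\frac{\hat h(t)\cosh(t/2)}{\cosh t-\cos\vartheta}\,dt.\]

\subsection{An elliptic test function}
For $f\in C^\infty(\bbT^n)$ and $m\in(\bbZ\setminus\{0\})^n$ define
\begin{equation}\label{e:cm}
c_m(f)=\int_{\bbT^n}f(\theta)\prod_{j=1}^ne^{im_j\theta_j}\big(1-e^{-i\,\sgn(m_j)\theta_j}\big)\frac{d\theta_j}{2\pi}.
\end{equation}

\begin{lem}\label{l:test}
For $f\in C_c^\infty(\bbT^n_\reg)$ there is $\phi_f\in C_c^\infty(G')$, supported on elements with all components elliptic, such that
\[\int_{K_0\bs G'}\phi_f(g^{-1}k_\theta g)\,dg=f(\theta),\qquad\theta\in\bbT^n_\reg,\]
and such that for $\tau=\tau_1\otimes\cdots\otimes\tau_n$
\[\Tr\tau(\phi_f)=\begin{cases}
2^n\mu(f)&\text{if $\tau$ is trivial},\\
c_m(f)&\text{if }\tau=D_{m_1}\otimes\cdots\otimes D_{m_n},\\
0&\text{if some $\tau_j$ is principal or complementary}.
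\end{cases}\]
\end{lem}
\begin{proof}
The map $(z,\theta)\mapsto p_zk_\theta p_z^{-1}$ is a bijection from $\bbH\times(\bbT\setminus\{0\})$ to the open set of elliptic elements of $\PSL(2,\bbR)$. It takes the action on $z$ to conjugation, so its Jacobian can be computed at $z=i$. To first order in $X\in\frakp$ and $t\in\bbR$,
\[\exp(X)k_{\theta+t}\exp(-X)=k_\theta\exp\big((\Ad(k_\theta^{-1})-1)X+tW\big).\]
Since $\Ad(k_\theta)$ rotates $\frakp$ through the angle $\theta$, the Jacobian is $|1-e^{i\theta}|^2\neq0$. So the map is a diffeomorphism, and in these coordinates the Haar measure on the elliptic set of $G'$ is $2^n\,dz\,d\mu(\theta)$.

Fix $\beta\in C_c^\infty(\bbH^n)$ with integral $1$, set
\[\phi_f(p_zk_\theta p_z^{-1})=\beta(z)f(\theta),\]
and extend $\phi_f$ by zero. The element $g^{-1}k_\theta g$ has angle $\theta$ and center $g^{-1}(i,\ldots,i)$, which gives the orbital integral. Moreover,
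\[\tau(\phi_f)=\int_{\bbH^n}\beta(z)\,\tau(p_z)P\tau(p_z)^{-1}dz,\qquad P=2^n\int_{\bbT^n}f(\theta)\tau(k_\theta)\,d\mu(\theta).\]
The operator $P$ is diagonal in the weight basis, and its entries are Fourier coefficients of a smooth function. It is thus of trace class, and
\[\Tr\tau(\phi_f)=\Tr P=\sum_{q}\int_{\bbT^n}f(\theta)\prod_{j=1}^n|1-e^{i\theta_j}|^2e^{iq_j\theta_j}\frac{d\theta_j}{2\pi},\]
where $q$ runs over the weights of $\tau$. For the trivial representation this is $2^n\mu(f)$. In the other cases we sum one variable at a time, using
\[|1-e^{i\theta}|^2\sum_{\nu=0}^{N-1}e^{i(m+\nu\sigma)\theta}=(1-e^{-i\sigma\theta})\big(e^{im\theta}-e^{i(m+N\sigma)\theta}\big),\qquad\sigma=\pm1.\]
By the Riemann--Lebesgue lemma, an endpoint that tends to infinity contributes nothing. So a half-line of weights leaves the corresponding factor of \eqref{e:cm}, and a full line leaves zero.
\end{proof}

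\subsection{The trace formula away from the walls}
\begin{prop}\label{p:trace}
For $f\in C_c^\infty(\bbT^n_\reg)$ and even $\hat h\in C_c^\infty(\bbR)$,
\begin{multline*}
{\sum_{\{\gamma\}}}'\frac{l_{\gamma_p}\hat h(l_\gamma)}{2\sinh(l_\gamma/2)}f(\theta_\gamma)
+{\sum_{\{\gamma\}}}''\frac{\tilde h(\gamma_0)}{\#\G_\gamma}f(\theta_\gamma)\\
=2^n\mu(f)h(i/2)+\sum_mc_m(f)\sum_kh(r_k(m)).
\end{multline*}
\end{prop}
\begin{proof}
Take $\Phi=\varphi\otimes\phi_f$ in \eqref{e:TF}. A class contributes only if $\gamma_1,\ldots,\gamma_n$ are elliptic, and then $\gamma$ is hyperbolic-elliptic or elliptic. A summand other than the constants contributes only if $\tau_0$ is principal or complementary and $\tau_1,\ldots,\tau_n$ are discrete series. By section \ref{s:reps}, these summands are indexed by the pairs $(m,k)$. Lemma \ref{l:test} and the properties of $\varphi$ give the value of each term.
\end{proof}

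\section{Asymptotic estimates}\label{s:estimates}
For $q\in\bbZ^n$ and a smooth function $f(\theta)=\sum_q\hat f(q)e^{iq\cdot\theta}$ put
\[\wt q=\prod_{j=1}^n(1+|q_j|),\qquad\norm f_*=\sum_q\wt q|\hat f(q)|.\]
Note that $\norm f_\infty\leq\norm f_*<\infty$.

\subsection{Preliminary estimates}
We first bound the spectrum of $V_m$. Part (b) is needed only to obtain $\alpha_1$ rather than $\alpha$ in Theorem \ref{t:count}.

\begin{lem}\label{l:count}
\textup{(a)} For $R\geq1$ we have $\#\{k:\lambda_k^{(m)}\leq R^2\}\ll\wt mR^2$.

\textup{(b)} For fixed $b>0$ we have $\#\{k:\Im r_k(m)>b\}=o(\wt m)$ as $\wt m\to\infty$.
\end{lem}
\begin{proof}
Let $\rho_0>0$, put $m_0=0$, and put $\rho_j=\frac12|m_j|^{-1/2}$ for $j\geq1$. Let $B_j=\{\exp(X)k_\theta:|X|\leq\rho_j\}$, so that $\vol(B_j)\geq\pi\rho_j^2$. Let $u_j$ be the function equal to $e^{-im_j\theta}/\vol(B_j)$ on $B_j$ and to zero elsewhere. Then $\tau_j(u_j)v_{m_j}$ is the average of $\tau_j(\exp X)v_{m_j}$ over $B_j$. For $\tau_j=D_{m_j}$ we have $\lambda+m_j^2=|m_j|$, so by \eqref{e:move} this average has norm at least $\frac12$.

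Put $B=\prod_jB_j$ and $u=u_0\otimes\cdots\otimes u_n$. The function $u$ acts on $L^2(\G\bs G)$ by the operator $U$ with kernel $\sum_\gamma u(g^{-1}\gamma g')$. Unfolding its Hilbert--Schmidt norm gives
\[\sum_k\big\|U\psi_k^{(m)}\big\|^2\leq\frac1{\vol(B)^2}\int_{\G\bs G}\sum_{\gamma\in\G}\vol(gB\cap\gamma gB)\,dg\leq\frac J{\vol(B)},\]
where
\[J=\sum_{\gamma\in\G}\vol\{z\in\calF:d(z_j,\gamma_jz_j)\leq2\rho_j\text{ for }0\leq j\leq n\}.\]
Therefore
\begin{equation}\label{e:HS}
\sum_k\big\|\tau_0^{(k)}(u_0)v_0\big\|^2\ll\frac{\wt mJ}{\vol(B_0)}.
\end{equation}
As long as $\rho_0$ is bounded, only a fixed finite set of elements $\gamma$ contributes to $J$.

For (a), take $\rho_0=1/(2R)$. Then $J\ll1$, and by \eqref{e:move} each $k$ with $\lambda_k^{(m)}\leq R^2$ contributes at least $\frac14$ to \eqref{e:HS}.

For (b), take $\rho_0=\log(6Y)$ with $Y\geq1$, so that $\vol(B_0)\ll Y$. Suppose that $r_k(m)=is$ with $s>b$. The eigenvalue of a radial kernel depends only on the Laplace eigenvalue \cite[\S1.8]{Iwaniec}, so $u_0$ multiplies $v_0$ by the mean of $(\Im z)^{1/2+s}$ over the disc $d(z,i)\leq\rho_0$. Since $2\cosh d(z,i)=(|z|^2+1)/\Im z$, this disc contains the box $|\Re z|\leq Y\leq\Im z\leq2Y$, which has area $1$. The mean is thus at least $Y^{1/2+b}/\vol(B_0)$. By \eqref{e:HS}, the number of such $k$ is $O(\wt mJY^{-2b})$.

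Now fix $Y$ and let $\wt m\to\infty$, so that $\min_j\rho_j\to0$. For $\gamma\neq1$, each $\gamma_j$ fixes at most one point of $\bbH$, by \eqref{e:inj}. Hence $J\to\vol(\calF)$. As $Y$ is arbitrary, (b) follows.
\end{proof}

Next we show that the cutoff at the walls has bounded cost. Fix $\eta\in C_c^\infty((-\pi,\pi))$ equal to $1$ near $0$. For $f\in C^\infty(\bbT^n)$ and $0<\delta\leq1$ define $f_\delta\in C_c^\infty(\bbT^n_\reg)$ by
\[f_\delta(\theta)=f(\theta)\prod_{j=1}^n\big(1-\eta(\theta_j/\delta)\big),\qquad\theta\in[-\pi,\pi]^n.\]

\begin{lem}\label{l:cutoff}
Uniformly in $\delta$, we have $\sum_m\wt m|c_m(f_\delta)|\ll\norm f_*$.
\end{lem}
\begin{proof}
By Fourier expansion it is enough to treat $f=e^{iq\cdot\theta}$. The sum then factors, so we may take $n=1$. The coefficient $c_m(f)$ is bounded and vanishes unless $|m+q|\leq1$, so $\sum_m\wt m|c_m(f)|\ll\wt q$. Let $F(\xi)=\frac1{2\pi}\int\eta(t)e^{i\xi t}dt$, a Schwartz function, and put $\nu=m+q$. By the mean value theorem,
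\[c_m(f-f_\delta)=\delta\big(F(\delta\nu)-F(\delta\nu-\delta\,\sgn(m))\big)\ll\frac{\delta^2}{(1+\delta|\nu|)^3}.\]
Since $\delta\wt m\leq\delta\wt q\wt\nu\leq\wt q(1+\delta|\nu|)$, we obtain
\[\sum_m\wt m|c_m(f-f_\delta)|\ll\wt q\sum_{\nu\in\bbZ}\frac{\delta}{(1+\delta|\nu|)^2}\ll\wt q.\qedhere\]
\end{proof}

\subsection{Main estimate}
\begin{prop}\label{p:main}
Let $f\in C^\infty(\bbT^n)$ be nonnegative. Let $0<b\leq\frac12$, and assume that $\alpha_m\leq b$ whenever $c_m(f)\neq0$. Then for $x\geq1$
\[\sum_{\substack{l_C\leq x\\ C\ \mathrm{primitive}}}f(\theta_C)=2^n\mu(f)\Li(e^x)+O_b\Big(\frac{e^{x/2}}{x}\,\calE(x)\Big),\]
where $\calE(x)=\sqrt{\norm f_\infty\norm f_*}\,e^{x/4}+\norm f_*e^{bx}$.
\end{prop}
\begin{proof}
We may assume that $f\neq0$. Fix an even nonnegative $\Psi\in C_c^\infty((-1,1))$ with integral $1$. For $x\geq0$ and $0<\epsilon\leq1$, let $\hat h_x$ be the convolution of the indicator function of $[-x,x]$ with $\epsilon^{-1}\Psi(t/\epsilon)$. Then $0\leq\hat h_x\leq1$ and
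\[h_x(r)=\frac{2\sin(xr)}r\int\Psi(t)e^{i\epsilon rt}dt.\]
In particular $h_x(i/2)=2e^{x/2}+O(\epsilon e^{x/2}+1)$. We begin with the smoothed sum
\[S(x)={\sum_{\{\gamma\}}}'\frac{l_{\gamma_p}\hat h_x(l_\gamma)}{2\sinh(l_\gamma/2)}f(\theta_\gamma).\]

Write $\sum_kh_x(r_k(m))=T_m+E_m$, where $E_m$ collects the terms with $\Im r_k(m)>b$. A term of $T_m$ with $\lambda_k^{(m)}\leq1$ is bounded by $\int_{|t|\leq x+1}e^{b|t|}dt\ll_be^{bx}$. For the remaining terms $r$ is real and $h_x(r)\ll r^{-1}(1+\epsilon r)^{-2}$. Applying Lemma \ref{l:count}(a) on dyadic ranges gives
\begin{equation}\label{e:Tm}
T_m\ll_b\wt m\Big(e^{bx}+\sum_{R=1,2,4,\ldots}\frac R{(1+\epsilon R)^2}\Big)\ll\wt m(e^{bx}+\epsilon^{-1}).
\end{equation}

Now apply Proposition \ref{p:trace} to $f_\delta$ and $\hat h_x$, and let $\delta\to0$ with $x$ and $\epsilon$ fixed. The left side involves a fixed finite set of classes, all with angles in $\bbT^n_\reg$. For small $\delta$ it therefore equals $S(x)+O(\norm f_\infty)$, where the error comes from the elliptic classes. On the right side $\mu(f_\delta)\to\mu(f)$, and Lemma \ref{l:cutoff} and \eqref{e:Tm} give, for every $\delta$,
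\[\sum_mc_m(f_\delta)T_m\ll_b\norm f_*(e^{bx}+\epsilon^{-1}).\]
The remaining sum $\sum_mc_m(f_\delta)E_m$ is zero if $b\geq\alpha$. In general it tends to zero. Indeed, $E_m=o(\wt m)$ by Lemma \ref{l:count}(b), so Lemma \ref{l:cutoff} makes the tail of the sum small uniformly in $\delta$. Each single term tends to $c_m(f)E_m$, which is zero by hypothesis. We conclude that
\begin{equation}\label{e:smooth}
S(x)=2^{n+1}\mu(f)e^{x/2}+O_b\big(\epsilon\norm f_\infty e^{x/2}+\norm f_*(e^{bx}+\epsilon^{-1})\big).
\end{equation}

Let $x\geq1$. Because $f\geq0$, the sharp sum
\[\Theta_f(x)={\sum_{l_\gamma\leq x}}'\frac{l_{\gamma_p}f(\theta_\gamma)}{2\sinh(l_\gamma/2)}\]
lies between $S(x-\epsilon)$ and $S(x+\epsilon)$, so it also satisfies \eqref{e:smooth}. Choosing $\epsilon=\min\big(1,\sqrt{\norm f_*/\norm f_\infty}\,e^{-x/4}\big)$ gives
\[\Theta_f(x)=2^{n+1}\mu(f)e^{x/2}+O_b(\calE(x)).\]
By partial summation,
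\begin{align*}
{\sum_{l_\gamma\leq x}}'\frac{l_{\gamma_p}}{l_\gamma}f(\theta_\gamma)
&=\int_1^x\frac{2\sinh(t/2)}t\,d\Theta_f(t)+O(\norm f_\infty)\\
&=2^n\mu(f)\int_1^x\frac{e^t-1}t\,dt+O_b\Big(\frac{e^{x/2}}x\,\calE(x)\Big),
\end{align*}
and the last integral is $\Li(e^x)+O(x)$.

The case $f=1$, $b=\frac12$ of this formula shows that $\pi_p(x)\ll e^x$. A nonprimitive geodesic of length at most $x$ runs $O(x)$ times around a primitive one of length at most $x/2$. Hence
\begin{equation}\label{e:nonprim}
\pi(x)-\pi_p(x)\ll xe^{x/2}.
\end{equation}
So the nonprimitive classes contribute $O(\norm f_\infty xe^{x/2})$ to the last sum, which is within the stated error.
\end{proof}

\subsection{Proof of Theorem \ref{t:count}}
By \eqref{e:cm}, $c_m(1)=0$ unless $m\in\{\pm1\}^n$. So Proposition \ref{p:main} applies to $f=1$ with $b=\max(\frac14,\alpha_1)$, and gives the formula for $\pi_p(x)$. The formula for $\pi(x)$ follows from \eqref{e:nonprim}.\qed

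\subsection{Proof of Theorem \ref{t:equi}}
By linearity we may assume that $f\geq0$. We may also assume that $b=\max(\frac14,\alpha)$ is less than $\frac12$, since otherwise the claim is trivial. Apply Proposition \ref{p:main} with this $b$, both to $f$ and to the constant $1$. For large $x$ it gives $\pi_p(x)\gg e^x/x$ and
\[\sum_{\substack{l_C\leq x\\ C\ \mathrm{primitive}}}f(\theta_C)-\mu(f)\pi_p(x)\ll\norm f_*\frac{e^{(b+1/2)x}}x.\]
Dividing by $\pi_p(x)$ completes the proof.\qed

\begin{rem}
The function $\calE(x)$ has the same shape as the error in \cite[Proposition 3.3]{Kelmer}, with $\norm f_*$ in place of the norm $C(f)$ used there. The Beurling--Selberg majorants of degree $N$ of a rectangle satisfy $\norm f_\infty\ll1$ and $\norm f_*\ll N^n$. The deduction of the sharp cutoff estimate in \cite[Corollary 3.1]{Kelmer} therefore applies with the same exponents.
\end{rem}

\end{document}
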